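# Beyond the double exponential bound for the Navier–Stokes/Q-tensor system in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness of the Beris–Edwards system on $\mathbb R^2$ for large data and every alignment parameter $\xi$, with Sobolev norms bounded by $\exp\exp(C\sqrt t\log t)$. The previous bounds were doubly exponential for $\xi=0$ and quadruply exponential for small $\xi\ne0$. We also prove global well-posedness for data with no decay at infinity. The proof rests on a subexponential bound for the energy in unit balls, and on a bound for $\|Q\|_{L^\infty}$ that is polynomial in this local energy.

## 1. Introduction

### The system

Let $N\in\{2,3\}$, and let $\mathbb S$ be the space of symmetric traceless $N\times N$ matrices with the Frobenius product. The unknowns are $u(t,x)\in\mathbb R^2$ and $Q(t,x)\in\mathbb S$, with $x\in\mathbb R^2$. Fix $\nu,\Gamma,c>0$ and $a,b,\xi\in\mathbb R$. Rescaling $x$ and $t$ makes the elastic constant equal to $1$. Put

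$$f(Q)=\tfrac a2|Q|^2-\tfrac b3\operatorname{tr}Q^3+\tfrac c4|Q|^4,\qquad H=\Delta Q-f'(Q),$$

where $f'$ is the gradient in $\mathbb S$.

Let $A$ be a traceless $2\times2$ matrix, padded with zeros if $N=3$, with symmetric part $A_+$ and antisymmetric part $A_-$. With $\hat Q=Q+I/N$, define

$$\mathcal S(Q)A=(\xi A_++A_-)\hat Q+\hat Q(\xi A_+-A_-)-2\xi\hat Q\operatorname{tr}(QA).$$

Extend $\mathcal S(Q)$ linearly to $\mathbb R^{2\times2}$ by $\mathcal S(Q)I_2=0$. With $(\nabla u)_{ij}=\partial_ju_i$, the system is

$$\begin{aligned}
&\partial_tQ+u\cdot\nabla Q=\mathcal S(Q)\nabla u+\Gamma H,\\
&\partial_tu-\nu\Delta u+\nabla p=-\operatorname{div}\Sigma,\qquad \operatorname{div}u=0,\\
&\Sigma_{ij}=u_iu_j+\partial_iQ:\partial_jQ+(\mathcal S(Q)^*H)_{ij}.
\end{aligned}\tag{1}$$

Expanding the adjoint gives the usual Beris–Edwards stress, up to a multiple of the identity. For $\xi=0$ this is the system of [1]. The pressure is always $p=(-\Delta)^{-1}\operatorname{div}\operatorname{div}\Sigma$; Section 2 explains this for non-decaying $\Sigma$.

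Write $W=(u,Q,\nabla Q)$, so that $\|W\|_{H^s}\simeq\|u\|_{H^s}+\|Q\|_{H^{s+1}}$. Initial velocities are divergence free.

### Previous results

- Paicu and Zarnescu [1] proved global existence for $\xi=0$ and $W_0\in H^s$, $s>1$, with a triply exponential bound.
- In [2] they treated $s>0$ and $\xi\neq0$; the published version assumes $|\xi|$ small. The bound is quadruply exponential, and doubly exponential when $\xi=0$. These are the best rates on $\mathbb R^2$ that I know of.
- De Anna [3] and De Anna–Zarnescu [4] proved uniqueness of weak solutions. The paper [3] also propagates low regularity when $\xi=0$.
- Cavaterra, Rocca, Wu and Xu [5] obtained uniformly bounded strong solutions for all $\xi$ on the torus. There the free energy is bounded below, which in general fails on $\mathbb R^2$. Other results for arbitrary $\xi$ concern short times, small data or weak solutions [6–8].

For non-decaying data, global existence for the planar Navier–Stokes equations is known through the maximum principle for the vorticity [9–11]. System (1) has no such principle. I know of no global result for it with general non-decaying data.

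### New results

Let $\lambda(t)=\sqrt{2+t}\,\log(2+t)$.

**Theorem 1.** Let $\xi\in\mathbb R$, $s>0$ and $W_0\in H^s$. Then (1) has a unique global solution $W\in C([0,\infty);H^s)\cap L^2_{\rm loc}([0,\infty);H^{s+1})$, and

$$\|W(t)\|_{H^s}\le\exp\exp(C\lambda(t)),\qquad \|Q(t)\|_{L^\infty}\le\exp(C\lambda(t)).\tag{2}$$

Here $C$ depends only on the parameters, $s$ and $\|W_0\|_{H^s}$. Moreover:

1. $\|W(t)\|_{H^{s+1}}\le e^{C(1+t)}$ outside a set of times of finite measure.
2. If $\inf_{Q\ne0}f(Q)/|Q|^2>0$, then $\sup_t\|W(t)\|_{H^s}<\infty$.
3. If $a<0$ and $\xi=0$, there are $\gamma>0$ and data in $\bigcap_kH^k$ with $\|\nabla Q(t)\|_{L^2}\ge e^{\gamma t}$ for all large $t$.

The earlier proofs bound $\log\|W\|_{H^s}$ in terms of the total energy norm, which by item 3 can grow exponentially. So (2) is out of reach of those arguments. The exponential order in item 1 is optimal. I do not prove that it holds at every time.

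For the second theorem, let $\|W\|_{H^1_{\rm ul}}=\sup_x\|W\|_{H^1(B_1(x))}$ and

$$\|W\|_{\mathcal X^s_T}=\sup_x\Big(\|W\|_{L^\infty(0,T;H^s(B_1(x)))}+\|W\|_{L^2(0,T;H^{s+1}(B_1(x)))}\Big).$$

Choose a constant $f_0$ with $f(Q)+f_0\ge1+\frac c8|Q|^4$. The energy and dissipation densities are

$$E=\tfrac12|u|^2+\tfrac12|\nabla Q|^2+f(Q)+f_0,\qquad D=\nu|\nabla u|^2+\Gamma|H|^2.$$

**Theorem 2.** Let $\xi\in\mathbb R$ and $W_0\in H^1_{\rm ul}$. Then (1) has a unique global solution that lies in $\mathcal X^1_T$ for all $T$. It satisfies (2) with $H^1_{\rm ul}$ in place of $H^s$. If $M,T\ge2$ and $\sup_x\int_{B_1(x)}E(0)\le M$, then

$$\sup_x\Big(\sup_{t\le T}\int_{B_1(x)}E+\int_0^T\!\!\int_{B_1(x)}D\Big)\le\exp\big(C\sqrt{MT}\log(MT)\big),\tag{3}$$

where $C$ depends only on the parameters.

Theorem 2 allows, for example, data that are nematic at infinity or contain infinitely many defects.

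### Method

Section 3 proves (3) by showing that energy cannot gather through many spatial scales without being dissipated. It applies Widman's hole-filling device [12] to the level sets of the local energy.

Section 4 bounds $Q$, for which no maximum principle is available when $\xi\ne0$. In the spirit of Meyers [13], we perturb the energy identity to $H^\sigma$ for small $\sigma$. The error is only linear in $\sigma\|Q\|_{L^\infty}$, which lets the estimate close.

Section 5 uses the top-order cancellation of [1, 2] to finish the proofs. Implicit constants depend only on the parameters and on fixed exponents, unless stated otherwise. We write $J=(1-\Delta)^{1/2}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. A solution is *smooth* if $W\in C^1_tH^k$ for every $k$.

## 2. Preliminaries

### The pressure

Let $\mathcal K$ be the kernel of $(-\Delta)^{-1}\operatorname{div}\operatorname{div}$. Fix $\vartheta\in C_c^\infty(B_1)$ equal to $1$ near $0$. For $r\ge1$, use the standard splitting $p=p_1+p_2$, where

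$$p_1=(\vartheta(\cdot/r)\mathcal K)*\Sigma,\qquad \nabla p_2=\nabla\big((1-\vartheta(\cdot/r))\mathcal K\big)*\Sigma.$$

For $1<\beta<\infty$, the Calderón–Zygmund theorem and the decay of $\mathcal K$ give, uniformly in $r$,

$$\|p_1\|_{L^\beta(B_r(x))}\lesssim\|\Sigma\|_{L^\beta(B_{2r}(x))},\qquad |\nabla p_2(x)|\lesssim\int\frac{|\Sigma(y)|\,dy}{(r+|x-y|)^3}.\tag{4}$$

These formulas define $\nabla p$, independently of $r$, when $\Sigma$ is only uniformly locally integrable. Take $r=1$ and apply Minkowski's inequality. For each ball $B$ of radius $3$ there is then a function $\bar p(t)$ with

$$\|p-\bar p\|_{L^2_tL^\beta(B)}\lesssim\sup_x\|\Sigma\|_{L^2_tL^\beta(B_1(x))}.\tag{5}$$

### The local energy identity

Let $\dot Q=\mathcal S(Q)\nabla u+\Gamma H$ and $\Sigma'=\Sigma-u\otimes u$. For smooth solutions,

$$(\partial_t+u\cdot\nabla)\big(\tfrac12|\nabla Q|^2+f(Q)\big)=\partial_j(\partial_jQ:\dot Q)-\Gamma|H|^2-\Sigma':\nabla u.$$

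Adding the kinetic energy balance gives

$$\partial_tE+\operatorname{div}(F+pu)+D=0,\qquad F_j=Eu_j+u_i\Sigma'_{ij}-\nu u_i\partial_ju_i-\partial_jQ:\dot Q.\tag{6}$$

Set $G=E+(1+|Q|^2)\sqrt D$. Since $\mathcal S$ is a polynomial of degree at most two,

$$|F|\lesssim\sqrt E\,G,\qquad |\Sigma|\lesssim G\lesssim E+D.\tag{7}$$

The next lemma starts from an interior estimate of Keller–Osserman type; compare [14].

**Lemma 3.** Let $h=1+\|H\|_{L^2(B_2(x))}$. Then

$$\|Q\|_{H^2(B_1(x))}+\|Q\|_{L^\infty(B_1(x))}^2\lesssim h.\tag{8}$$

If $1\le\sqrt T\le r$, then

$$\|G\|_{L^2(B_r(x))}\lesssim\sqrt T\int_{B_{3r}(x)}(D+E/T).\tag{9}$$

*Proof.* Since $\frac14\Delta|Q|^4\ge|Q|^2Q:\Delta Q$, we have

$$\tfrac c2|Q|^6\le C+|Q|^3|H|+\tfrac14\Delta|Q|^4.$$

Multiply by $\zeta^6$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_{3/2}$, and integrate by parts. As $|\Delta\zeta^6|\lesssim\zeta^4$, Young's inequality gives $\int\zeta^6|Q|^6\lesssim h^2$. Hence $\|\Delta Q\|_{L^2(B_{3/2})}\lesssim h$, and interior regularity gives the $H^2$ bound. The inequality $\|Q\|_{L^\infty}\lesssim\|Q\|_{L^6}^{3/4}\|Q\|_{H^2}^{1/4}$ on $B_1$ completes (8).

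By (8), $\|G-\frac12|u|^2\|_{L^2(B_1)}\lesssim1+\int_{B_2}D$. Cover $B_r$ by unit balls, and apply Ladyzhenskaya's inequality to $u$ on $B_r$. This gives

$$\|G\|_{L^2(B_r)}\lesssim r+\int_{B_{3r}}D+\|u\|_{L^2(B_r)}\|\nabla u\|_{L^2(B_r)}+r^{-1}\|u\|_{L^2(B_r)}^2.$$

Since $E\ge1$, we have $r\lesssim r^{-1}\int_{B_r}E$. Young's inequality now yields (9). ∎

## 3. The local energy bound

Let $1\le\sqrt T\le r\le\ell$ and $x_0\in\mathbb R^2$. Define

$$w(x)=\Big\langle\frac{x-x_0}{\ell}\Big\rangle^{-3},\qquad \bar E=e^{-t/T}E,\qquad g=e^{-t/T}(D+E/T),$$

$$\Lambda(t,x)=\Big(\int_{B_{7r}(x)}E(t)\Big)^{1/2},\qquad [\nabla\phi](x)=\sup_{B_{7r}(x)}|\nabla\phi|.$$

**Lemma 4.** For a smooth solution, at each time, and for every $\phi\in C^1$ with $|\phi|+|\nabla\phi|\lesssim w$,

$$\int\phi\,\partial_t\bar E+\int\phi g\le C\sqrt T\int\Lambda[\nabla\phi]\,g+\frac{CT\|\Lambda\|_{L^\infty}}{r^2}\int wg.\tag{10}$$

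*Proof.* By (6), the left side equals $e^{-t/T}\int(F+pu)\cdot\nabla\phi$. Split $p$ at scale $r$. For $z\in r\mathbb Z^2$, estimates (4), (7) and (9) give

$$\begin{aligned}
\int_{B_r(z)}|F+p_1u||\nabla\phi|&\lesssim\sup_{B_r(z)}|\nabla\phi|\ \|\sqrt E\|_{L^2(B_r(z))}\|G\|_{L^2(B_{2r}(z))}\\
&\lesssim\sqrt T\int_{B_{6r}(z)}\Lambda[\nabla\phi](D+E/T).
\end{aligned}$$

Here we used $B_r(z)\subset B_{7r}(x)$ for $x\in B_{6r}(z)$. Summing over $z$ gives the first term of (10).

For $p_2$ we need the inequality

$$\int(r+|x-y|)^{-3}w(x)\,dx\lesssim w(y)/r.$$

To check it, take $x_0=0$. It is clear if $|y|\le\ell$. If $|y|>\ell$, then $w(x)\lesssim w(y)$ for $|x-y|\le|y|/2$, and the remaining region contributes at most $C|y|^{-3}\ell^2\lesssim w(y)/\ell$.

Both factors of this integrand vary by a bounded ratio on balls of radius $r$. The mean of $|u|$ on such a ball is at most $C\|\Lambda\|_{L^\infty}/r$. Therefore

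$$\Big|\int p_2u\cdot\nabla\phi\Big|=\Big|\int\phi\,u\cdot\nabla p_2\Big|\lesssim r^{-2}\|\Lambda\|_{L^\infty}\int wG.$$

Finally, $G\lesssim T(D+E/T)$. ∎

**Proposition 5.** Let $M,T$ be as in Theorem 2. Every smooth solution on $[0,T']$, $T'\le T$, satisfies (3) with the left side taken over $[0,T']$.

*Proof.* We will choose $\delta\in(0,1)$ small and then $C_*$ large, depending only on the parameters. Let $n$ be the least even integer with $n\ge C_*\sqrt{MT}\log(MT)$. Set

$$r=4^n,\qquad\ell=8^n,\qquad\varepsilon=\sqrt T\,2^{-n}.$$

We run a continuity argument on the hypothesis

$$\sqrt T\,\|\Lambda(t)\|_{L^\infty}\le\delta\ell\qquad(0\le t\le t_1).\tag{11}$$

The left side is continuous in $t$. The inequality is strict at $t=0$, since $\Lambda(0)^2\lesssim Mr^2$. So it suffices to show that (11) implies the same bound at $t_1$ with $\delta/2$.

Under (11), the last term of (10) is at most $C\varepsilon\int wg$. Fix $x_0$. Let $\mu$ be the measure $wg\,dx\,dt$ on $[0,t_1]\times\mathbb R^2$, and let $|\mu|$ be its mass.

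**Step 1: total dissipation.** Take $\phi=w$ in (10). Since $[\nabla w]\lesssim w/\ell$, the right side is at most $C(\delta+\varepsilon)\int wg$ and can be absorbed. Hence

$$|\mu|\le2\int wE(0)\lesssim M\ell^2.\tag{12}$$

**Step 2: excess energy at scale $R$.** Let $r\le R\le\ell$ and $\eta_R(x)=(2\pi R^2)^{-1}e^{-|x|/R}$. There is an absolute constant $C_0$ with $\eta_R*E(0)\le K:=C_0M$. Define

$$\Phi_R(t)=\int w\,(\eta_R*\bar E-K)_+ .$$

Then $\Phi_R$ is Lipschitz and $\Phi_R(0)=0$. For almost every $t$,

$$\Phi_R'=\int\phi\,\partial_t\bar E,\qquad\text{where }\ \phi=\eta_R*(w\theta),\quad\theta=\mathbf 1_{\{\eta_R*\bar E>K\}}.$$

From $w(z)\lesssim w(x)\langle(x-z)/R\rangle^3$ we obtain

$$\int R^{-2}e^{-|x-z|/(4R)}w(z)\,dz\lesssim w(x).\tag{13}$$

It follows that $0\le\phi\lesssim w$ and $[\nabla\phi]\lesssim w/R$. Also $\eta_R*w\simeq w$ and $[\nabla(\eta_R*w)]\lesssim w/\ell$.

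Put $\rho=\Lambda/\sqrt M$. The key point is that $\phi$ is nearly flat where $\rho\gg R$. Indeed, if $\theta(z)=0$, then for every $x$,

$$K\ge\eta_R*\bar E(z)\gtrsim R^{-2}e^{-|x-z|/R}\Lambda(x)^2.$$

Consequently

$$e^{-|x-z|/R}\lesssim(R/\rho(x))^{3/2}e^{-|x-z|/(4R)}.$$

By (13), the function $\psi=\eta_R*(w(1-\theta))$ satisfies

$$\psi+R[\nabla\psi]\lesssim w\,(R/\rho)^{3/2}.$$

Now $\phi=\eta_R*w-\psi$. So for a sufficiently large absolute constant $C_1$,

$$\phi\gtrsim w,\qquad[\nabla\phi]\lesssim\frac w\ell+\frac wR\Big(\frac R\rho\Big)^{3/2}\qquad\text{on }\{\rho\ge C_1R\}.$$

Let $\omega(\tau)=\min(\tau,1/\tau)^{1/2}$. On $\{\rho\ge C_1R\}$, hypothesis (11) gives

$$\sqrt T\Lambda[\nabla\phi]\lesssim\delta w+\sqrt{MT}\,w\,\omega(\rho/R).$$

On the complement, the bound $[\nabla\phi]\lesssim w/R$ gives the same estimate without the term $\delta w$. For small $\delta$, that term is therefore absorbed by $\int\phi g$ in (10). Integrating in time, we obtain

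$$\Phi_R(t_1)+\mu\{\rho\ge C_1R\}\lesssim\sqrt{MT}\int\omega(\rho/R)\,d\mu+\varepsilon|\mu|.\tag{14}$$

**Step 3: hole filling.** For $j\ge0$ let $R_j=2^jr$, so that $R_n=\ell$. Set

$$Y_j=\sum_{i\ge j}\int\omega(\rho/R_i)\,d\mu.$$

Summing geometric series gives

$$\sum_{i\ge j}\omega(\rho/R_i)\lesssim\min\{1,(\rho/R_j)^{1/2}\}\lesssim\mathbf 1_{\{\rho\ge C_1R_j\}}+\omega(\rho/R_j).$$

Thus $Y_0\lesssim|\mu|$. By (14), for $0\le j\le n$,

$$Y_j\le A(Y_j-Y_{j+1})+C\varepsilon|\mu|,\qquad A=C\sqrt{MT}\ge1.$$

Equivalently, $Y_{j+1}-C\varepsilon|\mu|\le(1-1/A)(Y_j-C\varepsilon|\mu|)$. Therefore

$$Y_j\lesssim(e^{-j/A}+\varepsilon)|\mu|.\tag{15}$$

**Step 4: conclusion.** Take $R=R_{n/2}=2^{-n/2}\ell$. On $B_R(x_0)$ we have $w\gtrsim1$ and $\eta_R*\bar E\gtrsim R^{-2}\Lambda(x_0)^2$. Hence

$$\Lambda(t_1,x_0)^2\lesssim\Phi_R(t_1)+MR^2.$$

Combining this with (12), (14) and (15) gives

$$\frac{T\Lambda(t_1,x_0)^2}{\ell^2}\le C(MT)^{3/2}\big(e^{-n/(2A)}+\sqrt T\,2^{-n}\big).$$

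For large $C_*$ the right side is at most $\delta^2/4$, for all $M,T\ge2$. Since $x_0$ is arbitrary, (11) holds up to $T'$. Estimates (11) and (12) then give (3). ∎

## 4. From local energy to local regularity

**Lemma 6.** Let $0<\sigma\le1/3$, and let $\partial$ denote any first derivative. Uniformly in $\sigma$,

$$\big|\langle[J^{2\sigma},g_1]g_2,\partial g_3\rangle\big|+\big|\langle[J^{2\sigma},(J^{-1}g_1)]\partial g_2,\partial g_3\rangle\big|\lesssim\sigma\sum\|g_i\|_{L^2}\|g_j\|_{H^{1+\sigma}}\|g_k\|_{H^{1+\sigma}},$$

where the sum is over the permutations $(i,j,k)$ of $(1,2,3)$.

*Proof.* Write both forms as Fourier integrals over $k_1+k_2+k_3=0$. Let $k_+$ and $k_-$ be the largest and smallest of the $\langle k_i\rangle$. The inequality $|\log(x/y)|\le|x-y|/\sqrt{xy}$ gives

$$\big|\langle k_3\rangle^{2\sigma}-\langle k_2\rangle^{2\sigma}\big|\le2\sigma k_+^{2\sigma}\frac{|k_1|}{\sqrt{\langle k_2\rangle\langle k_3\rangle}}.$$

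Both trilinear symbols are therefore bounded by the symmetric expression $2\sigma k_+^{3/2+2\sigma}k_-^{-1/2}$.

Consider the region where $k_-=\langle k_1\rangle$ and $k_+\simeq2^j$. There $\langle k_2\rangle\simeq\langle k_3\rangle\simeq2^j$, and

$$\int_{|k_1|\lesssim2^j}\langle k_1\rangle^{-1/2}|\hat g_1|\lesssim2^{j/2}\|g_1\|_{L^2}.$$

This region contributes at most

$$C\sigma\,2^{(2+2\sigma)j}\|g_1\|_{L^2}\|\hat g_2\|_{L^2(\langle k\rangle\simeq2^j)}\|\hat g_3\|_{L^2(\langle k\rangle\simeq2^j)}.$$

Sum over $j$ by Cauchy–Schwarz. The other regions follow by symmetry. ∎

**Proposition 7.** Consider a smooth solution on $[0,T]$. Let $m\ge2$ be an upper bound for $T$, for $\|W_0\|_{H^1_{\rm ul}}$, and for the left side of (3). Then

$$\|Q\|_{L^\infty([0,T]\times\mathbb R^2)}\le Cm^C,\qquad\|W\|_{\mathcal X^1_T}\le\exp(Cm^C).$$

*Proof.* Let $P$ denote any quantity of the form $Cm^C$. By (8), $\|W\|_{\mathcal X^0_T}\le P$. So on each ball of radius $3$, and for each fixed $\beta<\infty$, the following norms are at most $P$:

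$$W\in L^\infty_tL^2\cap L^2_tH^1\cap L^4_tL^4\cap L^2_tL^\beta,\qquad Q\in L^\infty_tL^\beta.\tag{16}$$

**Step 1: localization.** Fix a centre $x_0$. Take translates of fixed cutoffs $\chi\in C_c^\infty(B_2(x_0))$ and $\tilde\chi\in C_c^\infty(B_3(x_0))$, equal to $1$ on $B_1(x_0)$ and $B_2(x_0)$ respectively. Define

$$v=\chi u,\quad q=\chi Q,\quad V=(v,\nabla q),\quad\tilde u=\tilde\chi u,\quad\tilde Q=\tilde\chi Q,$$

$$\mathsf S=\mathcal S(\tilde Q),\qquad\mathsf Bv=v\cdot\nabla\tilde Q,\qquad\Pi=p-\bar p+\tfrac12|\nabla Q|^2+f(Q),$$

$$Z=\chi H-\Delta q=-[\Delta,\chi]Q-\chi f'(Q).$$

Since $\partial_j(\partial_iQ:\partial_jQ)=\partial_iQ:H+\partial_i(\frac12|\nabla Q|^2+f(Q))$, system (1) gives

$$\begin{aligned}
\partial_tq-\Gamma\Delta q&=\mathsf S\nabla v-\mathsf Bv+R_Q,\\
\partial_tv-\nu\Delta v+\nabla(\chi\Pi)&=-\tilde u\cdot\nabla v-\mathsf B^*\Delta q-\operatorname{div}(\mathsf S^*\Delta q)+R_u,
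\end{aligned}$$

where

$$\begin{aligned}
R_Q&=\Gamma Z-\mathsf S(u\otimes\nabla\chi),\\
R_u&=\Pi\nabla\chi-\nu[\Delta,\chi]u+(u\cdot\nabla\chi)u-\mathsf B^*Z-\operatorname{div}(\mathsf S^*Z)+(\mathsf S^*H)\nabla\chi.
\end{aligned}$$

By (16), $\|Z\|_{L^2_tH^1}\le P$, and $\Sigma$ is bounded by $P$ in $L^2_tL^{3/2}$ on unit balls. By (5), $\|\Pi\|_{L^2_tL^{3/2}(B_3)}\le P$.

For $h$ supported in $B_2(x_0)$, Hölder's inequality gives $\|\mathsf Sh\|_{W^{1,3/2}}+\|\mathsf Bh\|_{L^{3/2}}\le P\|h\|_{H^1}$, and likewise for the adjoints. For example, $|Q||\nabla Q||h|$ is estimated with exponents $(12,2,12)$. Thus

$$\|R_u\|_{L^2_tL^{3/2}}+\|R_Q\|_{L^2_tW^{1,3/2}}+\|\chi\Pi\|_{L^2_tL^{3/2}}\le P.\tag{17}$$

Let $\mathcal A$ be $J^{2\sigma}$ or $-\Delta$. Testing the two equations with $-\mathcal A\Delta q$ and $\mathcal Av$ gives

$$\tfrac12\tfrac d{dt}\langle V,\mathcal AV\rangle+\nu\langle\nabla v,\mathcal A\nabla v\rangle+\Gamma\langle\Delta q,\mathcal A\Delta q\rangle=I_1+I_2,\tag{18}$$

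where

$$\begin{aligned}
I_1&=-\langle[\mathcal A,\mathsf S]\nabla v,\Delta q\rangle+\langle[\mathcal A,\mathsf B]v,\Delta q\rangle-\langle\tilde u\cdot\nabla v,\mathcal Av\rangle,\\
I_2&=\langle R_u,\mathcal Av\rangle-\langle R_Q,\mathcal A\Delta q\rangle+\langle\chi\Pi,\mathcal A(u\cdot\nabla\chi)\rangle.
\end{aligned}$$

Because $\operatorname{div}\tilde u=0$ on the support of $v$, the last term of $I_1$, with its sign, equals $\frac12\langle[\mathcal A,\tilde u_j]v,\partial_jv\rangle$.

**Step 2: the bound on $Q$.** Take $\mathcal A=J^{2\sigma}$ with $0<\sigma\le1/3$. Define the finite quantities

$$\kappa=1+\|Q\|_{L^\infty_{t,x}},\qquad X=\sup_{x_0}\Big(\|V\|_{L^\infty_tH^\sigma}^2+\|V\|_{L^2_tH^{1+\sigma}}^2\Big).$$

All constants in this step are independent of $\sigma$. The embeddings $L^{3/2}\subset H^{-1/3}$ and $W^{1,3/2}\subset H^{2/3}$, together with (16) and (17), give $\int_0^T|I_2|\le P$.

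By a partition of unity and Poincaré's inequality,

$$\|\tilde u\|_{L^2_tH^{1+\sigma}}^2+\|\tilde Q\|_{L^2_tH^{2+\sigma}}^2\lesssim X.$$

Since $\mathcal S$ has degree at most two, the Sobolev product estimate gives

$$\|\mathsf S-\mathcal S(0)\|_{H^k}\lesssim\kappa\|\tilde Q\|_{H^k}\qquad(1\le k\le3).$$

Apply Lemma 6 to the three terms of $I_1$, with $(g_1,g_2,g_3)$ equal in turn to

$$\big(J(\mathsf S-\mathcal S(0)),v,\nabla q\big),\qquad(\nabla\tilde Q,v,\nabla q),\qquad(\tilde u,v,v).$$

The $L^2$ factors are controlled by (16), so $\int_0^T|I_1|\le\sigma\kappa PX$. Hence (18) gives, for some fixed $P_1=Cm^C\ge1$,

$$X\le P_1+\sigma\kappa P_1X.$$

Choose $\sigma=1/(3\kappa P_1)$. Then $X\le2P_1$. Since $\int_{\mathbb R^2}\langle k\rangle^{-2-2\sigma}dk=\pi/\sigma$, we have $\|q\|_{L^\infty}^2\lesssim\sigma^{-1}\|q\|_{H^{1+\sigma}}^2$. Therefore

$$(\kappa-1)^2\lesssim X/\sigma\lesssim\kappa P_1^2,$$

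which proves $\kappa\le P$.

**Step 3: the $H^1$ bound.** Now that $|Q|\le P$, we may use (5) with $\beta=2$. The function

$$h=(1+|W|^2+|\nabla W|+|\Pi|)\mathbf 1_{B_3(x_0)}$$

then satisfies $\|h\|_{L^2_tL^2}\le P$. Pointwise,

$$|R_u|+|\nabla R_Q|\le Ph,\qquad|\chi\Delta(u\cdot\nabla\chi)|\lesssim|\nabla^2V|+h,$$

$$|\tilde u\cdot\nabla v|+|\mathsf B^*\Delta q|+|\nabla(\mathsf Bv)|\lesssim|W||\nabla V|+h.$$

Take $\mathcal A=-\Delta$ in (18). The first commutator is

$$\langle[-\Delta,\mathsf S]\nabla v,\Delta q\rangle=\langle(\partial_k\mathsf S)\nabla v,\partial_k\Delta q\rangle-\langle(\partial_k\mathsf S)\partial_k\nabla v,\Delta q\rangle,$$

and $|\nabla\mathsf S|\le P|W|$ on $B_2(x_0)$. Altogether,

$$|I_1|+|I_2|\le P\int\big(|W||\nabla V||\nabla^2V|+h|\nabla^2V|+h^2\big).$$

The inequalities of Ladyzhenskaya and Young give, for some $c_0>0$,

$$\tfrac d{dt}\|\nabla V\|_{L^2}^2+c_0\|\nabla^2V\|_{L^2}^2\le P\|W\|_{L^4(B_3)}^4\|\nabla V\|_{L^2}^2+P\|h\|_{L^2}^2.$$

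Gronwall's lemma and (16) give $\|W\|_{\mathcal X^1_T}\le e^P$. ∎

## 5. Proofs of the theorems

### 5.1. Total energy

Let $\tilde f\in C_c^\infty(\mathbb S)$ be a large multiple of $|Q|^2$ times a cutoff, chosen so that $f+\tilde f\ge|Q|^2$. For a smooth solution, set

$$\mathcal E=\int\Big(\tfrac12|u|^2+\tfrac12|\nabla Q|^2+f(Q)+\tilde f(Q)\Big)\gtrsim\|W\|_{L^2}^2.$$

Because $\tilde f$ has compact support, $|\tilde f'(Q):\dot Q|\lesssim|Q|\sqrt D$ for every $\xi$. Thus (6) gives $\mathcal E'+\frac12\int D\le C\mathcal E$.

The Hessian of $f$ is bounded below. Expanding $\|H\|_{L^2}^2$ therefore gives $\|\Delta Q\|_{L^2}^2\le\|H\|_{L^2}^2+C\|\nabla Q\|_{L^2}^2$. Consequently

$$\|W(t)\|_{L^2}^2+\int_0^t\|W\|_{H^1}^2\lesssim e^{Ct}\mathcal E(0).\tag{19}$$

### 5.2. The $H^s$ inequality

We use the Kato–Ponce estimate in the form given in [15, §3.6]. If $\mathcal P$ is a Fourier multiplier with symbol in $S^{s+1}_{1,0}$ and $s>0$, then

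$$\|[\mathcal P,h]g\|_{L^2}\lesssim\|h\|_{W^{1,\infty}}\|g\|_{H^s}+\|h\|_{H^{s+1}}\|g\|_{L^\infty}.$$

The same bound holds for $[J^s,h]\partial g=[J^s\partial,h]g-J^s(g\,\partial h)$, by the product estimate. Take $h=\mathcal S(Q)-\mathcal S(0)$ and write $\kappa=1+\|Q(t)\|_{L^\infty}$. We obtain

$$\|[J^s,\mathcal S(Q)]\nabla u\|_{L^2}+\|[J^s,\mathcal S(Q)^*]\Delta Q\|_{L^2}\lesssim\kappa\|W\|_{L^\infty}\|W\|_{H^s}.\tag{20}$$

Test (1) with $J^{2s}(Q-\Delta Q)$ and $J^{2s}u$. As in [1, 2], the two top-order coupling terms cancel up to commutators. Their sum is

$$-\langle[J^s,\mathcal S(Q)]\nabla u,J^s\Delta Q\rangle+\langle[J^s,\mathcal S(Q)^*]\Delta Q,J^s\nabla u\rangle.$$

The term $\langle J^s(\mathcal S(Q)\nabla u),J^sQ\rangle$ is handled by (20) and $|\mathcal S(Q)|\lesssim\kappa^2$.

The remaining nonlinearities are $u\otimes u$, $\partial_iQ:\partial_jQ$, $u\cdot\nabla Q$, $f'(Q)$ and $\mathcal S(Q)^*f'(Q)$. Each has $H^s$ norm at most $C\kappa^4(1+\|W\|_{L^\infty})\|W\|_{H^s}$, and each is paired with a factor bounded by $\|W\|_{H^{s+1}}$. Hence, for every $s>0$,

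$$\tfrac d{dt}\|W\|_{H^s}^2+c_0\|W\|_{H^{s+1}}^2\le C\kappa^8(1+\|W\|_{L^\infty}^2)\|W\|_{H^s}^2.\tag{21}$$

With $\alpha=1/(2s+2)$, we have

$$\|W\|_{L^\infty}\lesssim\|W\|_{H^1_{\rm ul}}^{1-\alpha}\|W\|_{H^{s+1}}^\alpha,\qquad\|W\|_{H^s}\le\|W\|_{L^2}^{2\alpha}\|W\|_{H^{s+1}}^{1-2\alpha}.$$

The first inequality follows by interpolation on unit balls. After inserting both in (21), the power of $\|W\|_{H^{s+1}}$ on the right is at most $2-2\alpha$. Since $\kappa\lesssim1+\|W\|_{H^1_{\rm ul}}$, Young's inequality gives

$$\tfrac d{dt}\|W\|_{H^s}^2+\tfrac{c_0}2\|W\|_{H^{s+1}}^2\le C\big(1+\|W\|_{H^1_{\rm ul}}+\|W\|_{L^2}\big)^C.\tag{22}$$

The total energy enters (22) only polynomially.

### 5.3. Existence and the bound (2)

**Smooth data.** Let $W_0\in\bigcap_kH^k$. Inequality (21) also holds for the Friedrichs approximations of (1), because the test functions are fixed by the frequency projection. The case $s=2$ gives a common existence time depending only on $\|W_0\|_{H^2}$, and larger $s$ gives all higher bounds. Compactness yields a smooth solution, which continues as long as its $H^2$ norm stays bounded. Propositions 5 and 7, with (19) and (22), bound this norm on finite intervals. So the solution is global.

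**Data in $H^s$.** Mollify the data and let $W^n$ be the resulting smooth solutions. For $0<\alpha<\min(s,1)$,

$$\|W\|_{L^\infty}\lesssim\|W\|_{H^s}^{\alpha}\|W\|_{H^{s+1}}^{1-\alpha},\qquad\kappa\lesssim1+\|W\|_{H^s}.$$

So (21) bounds $W^n$ in $L^\infty_tH^s\cap L^2_tH^{s+1}$ on an interval $[0,t_0]$ depending only on $\|W_0\|_{H^s}$. In particular, $\|W^n(t_n)\|_{H^1}\le C$ for some $t_n\le t_0$.

Apply Propositions 5 and 7 starting at $t_n$. For $t\ge t_0$ they give

$$\|Q^n(t)\|_{L^\infty}\le\exp(C\lambda(t)),\qquad\|W^n(t)\|_{H^1_{\rm ul}}\le\exp\exp(C\lambda(t)).$$

Integrating (22) and using (19) proves (2) for $W^n$, uniformly in $n$. It also bounds $W^n$ in $L^2(0,T;H^{s+1})$.

**Data in $H^1_{\rm ul}$.** Write $u_0=\nabla^\perp\psi_0$, with $\psi_0$ of mean zero on $B_1(0)$. Poincaré's inequality along a chain of balls gives $\|\psi_0\|_{L^2(B_1(x))}\lesssim\sqrt M\langle x\rangle$. Mollify $\nabla^\perp(\vartheta(\cdot/n)\psi_0)$ and $\vartheta(\cdot/n)Q_0$. These compactly supported data converge locally to $(u_0,Q_0)$. They have uniformly bounded $\|W_0^n\|_{H^1_{\rm ul}}$, and local energy at most $CM$. Propositions 5 and 7 give the bounds of Theorem 2 for the corresponding solutions, uniformly in $n$.

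**Passage to the limit.** In both cases, (1) and (5) bound $\partial_tW^n$ in $L^2_tH^{-1}_{\rm loc}$. By the Aubin–Lions lemma, a subsequence converges in $L^2_tH^1_{\rm loc}$. Together with the bound on $Q^n$, this lets us pass to the limit in every term. The pressure formula also passes to the limit, since the kernel in (4) is integrable. The estimates persist by lower semicontinuity.

In the $H^s$ case, the product law $H^{s+1}\cdot H^s\subset H^s$ gives $\partial_tW\in L^2_tH^{s-1}$. Hence $W\in C_tH^s$.

### 5.4. Uniqueness

We prove uniqueness in $\mathcal X^s_T$ for $0<s<1/2$, which covers both theorems. Let $W_1,W_2$ be solutions with the same data, and let $\delta$ denote differences. Constants may now depend on the norms of $W_1$ and $W_2$. Both $Q_i$ are bounded, so

$$\begin{aligned}
\partial_t\delta Q-\Gamma\Delta\delta Q&=\mathcal S(Q_1)\nabla\delta u+r_1,\\
\partial_t\delta u-\nu\Delta\delta u+\nabla\delta p&=-\operatorname{div}\big(\mathcal S(Q_1)^*\Delta\delta Q+r_2\big),
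\end{aligned}$$

with

$$|r_1|+|r_2|\lesssim(1+|W_1|+|W_2|)|\delta W|+|\nabla W_2||\delta Q|.$$

Let $\tau\le1$ and $Y=\|\delta W\|_{\mathcal X^0_\tau}$. On $[0,\tau]$ and any unit ball, interpolation gives

$$\|W_i\|_{L^4_tL^4}+\|\nabla W_2\|_{L^2_tH^{s/2}}\lesssim\tau^{s/4},\qquad\|\delta W\|_{L^4_tL^4}+\|\delta Q\|_{L^\infty_tL^\beta}\lesssim Y$$

for every fixed $\beta<\infty$. Hence $\|r_i\|_{L^2_tL^2}\lesssim\tau^{s/4}Y$ on unit balls. By (5), $\|\delta p-\bar p\|_{L^2_tL^2(B_3)}\lesssim Y$.

Test the equations with $\chi^2\delta Q-\operatorname{div}(\chi^2\nabla\delta Q)$ and $\chi^2\delta u$. This is allowed because $\partial_t\delta Q\in L^2_tL^2_{\rm loc}$ and $\partial_t\delta u\in L^2_tH^{-1}_{\rm loc}$. The two terms $\pm\int\chi^2\mathcal S(Q_1)\nabla\delta u:\Delta\delta Q$ cancel. The terms containing $r_i$ contribute at most $C\tau^{s/4}Y^2$.

Every other error term, including the one from replacing $|\Delta\delta Q|^2$ by $|\nabla^2\delta Q|^2$, is bounded by

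$$C\int_0^\tau\!\!\int_{B_2}\big(|\delta W|+|\nabla\delta W|+|\delta p-\bar p|\big)|\delta W|\lesssim\tau^{1/2}Y^2.$$

Taking the supremum over centres gives $Y^2\le C\tau^{s/4}Y^2$. So $Y=0$ for small $\tau$, and iteration proves uniqueness. This completes Theorem 2 and the main assertion of Theorem 1.

### 5.5. Items 1–3 of Theorem 1

**Item 1.** We use the division argument of Foias, Guillopé and Temam [16], applied to the smooth approximations. Put $y=1+\|W\|_{H^s}^2$, $z=1+\|W\|_{H^{s+1}}^2$ and $\alpha=s/(s+1)$. Interpolation gives

$$y\lesssim(1+\|W\|_{L^2}^2)^{1-\alpha}z^\alpha,$$

$$\|W\|_{L^\infty}^2\lesssim\|W\|_{H^{1-\alpha}}\|W\|_{H^{1+\alpha}}\le\|W\|_{L^2}^\alpha\|W\|_{H^1}z^{(1-\alpha)/2}.$$

Divide (21) by $y$. Use (19), the bound on $Q$ in (2), and Young's inequality. On $[0,T]$, with $T\ge1$, we get

$$(\log y)'+e^{-CT}z^{1-\alpha}\le e^{CT}(1+\|W\|_{H^1}^2).$$

Thus $\int_0^Tz^{1-\alpha}\le e^{C'T}$, and this passes to the limit by Fatou's lemma. By Chebyshev's inequality, $z^{1-\alpha}\le e^{(C'+1)k}$ on $[k-1,k]$ outside a set of measure at most $e^{-k}$. These measures are summable.

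**Item 2.** Here we may take $\tilde f=0$ in Section 5.1. Then $\|W(t)\|_{L^2}$ and $\int_t^{t+1}\|W\|_{H^1}^2$ are uniformly bounded. Every unit interval therefore contains a time at which $\|W\|_{H^1}\le C$. Restarting Propositions 5 and 7 at these times, with $T=2$, bounds $\|W(t)\|_{H^1_{\rm ul}}$ uniformly for $t\ge1$. Now apply (22).

**Item 3.** Let $Q_*=\operatorname{diag}(1,-1)$ if $N=2$, and $Q_*=\operatorname{diag}(1,1,-2)$ if $N=3$. Take $u=0$ and $Q=qQ_*$, with $q$ a radial scalar function. Since $\xi=0$ and $Q$ commutes with $H$, we have $\mathcal S(Q)^*H=0$. The remaining force is radial, hence a gradient. So (1) reduces to

$$\partial_tq=\Gamma(\Delta q+|a|q+b'q^2-c'q^3)$$

for constants $b'$ and $c'>0$.

Let $k=\sqrt{|a|/2}$, $\gamma=\Gamma|a|/4$ and $0<\alpha<1/2$. Choose

$$q_0=\langle x\rangle^{-1-\alpha}\cos(k\langle x\rangle).$$

This function lies in every $H^j$, and $|(\Delta+k^2)q_0|\lesssim\langle x\rangle^{-2}$ uniformly in $\alpha$.

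The comparison principle first gives $|q|\le e^{Ct}\langle x\rangle^{-1}$. The nonlinear terms are then $O(e^{Ct}\langle x\rangle^{-2})$. A second comparison gives

$$|q-e^{2\gamma t}q_0|\le C_2e^{C_2t}\langle x\rangle^{-2},$$

with $C_2>0$ independent of $\alpha$.

Put $R=e^{2C_2t}$. On the annulus $R<|x|<2R$, this error is $O(R^{-3/2})=o(e^{2\gamma t}R^{-1-\alpha})$. For large $t$, along every ray, $q$ therefore varies by at least a constant times $e^{2\gamma t}R^{-1-\alpha}$ between consecutive extrema of the cosine. Applying Cauchy–Schwarz on these intervals and integrating over the annulus gives

$$\|\nabla q(t)\|_{L^2}\gtrsim e^{2\gamma t}R^{-\alpha}=e^{(2\gamma-2C_2\alpha)t}.$$

Choosing $2C_2\alpha<\gamma$ completes the proof. ∎
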